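\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\Del}{\Delta}

\begin{document}

\title[A short proof of the uniqueness theorem]{Generalized ergodic problems: a short proof of the uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jing, Mitake and Tran proved that two solutions of a convex Hamilton--Jacobi equation of contact type on the torus are ordered whenever their integrals against all adjoint measures are ordered.
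We give a short proof, for the same Hamiltonians and the same measures.
It tests the adjoint equation with a function that moves linearly in time from one solution to the other.
Only one viscous approximation is used, and it has to be estimated only from above.
The argument also compares a subsolution with a solution.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\[
{\rm (E)} \qquad H(x,u,Du)=0 \qquad \text{ in } \T^n,
\]
where $\T^n=\R^n/\Z^n$ and $H=H(x,r,p)$ is a real function on $\T^n\times\R\times\R^n$.
It is the generalized ergodic problem of Jing, Mitake and Tran \cite{JMT}, with the constant on the right absorbed into $H$.
Solutions and subsolutions are continuous and are understood in the viscosity sense.

If $H$ is nondecreasing in $r$ without being strictly increasing, (E) can have many solutions.
The main theorem of \cite{JMT} says that a certain family of measures, the adjoint measures, detects the order between them.
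Our purpose is to simplify the proof of that theorem.

\subsection{Assumptions}
The following hypotheses are in force throughout. They are those of \cite{JMT}, and we keep their labels.
\begin{itemize}
\item[(H1)] $H$ is Lipschitz in $r$, with a constant independent of $(x,p)$.
\item[(H2b)] $\min_{x\in\T^n} H(x,0,p)/|p|\to+\infty$ as $|p|\to\infty$.
\item[(H3)] $H$ is of class $C^2$, and $\frac12H^2+D_xH\cdot p\to+\infty$ as $|p|\to\infty$, uniformly in $(x,r)$.
\item[(H4)] $H_r\ge 0$.
\item[(H5)] $H$ is jointly convex in $(r,p)$.
\end{itemize}

\subsection{Main results}
To a solution $u$, a point $x_0\in\T^n$ and a small $\ep>0$, the nonlinear adjoint method attaches a measure $\nu^\ep_{u,x_0}\ge0$ on $\T^n$ of mass at most one.
The set $\cM$ of adjoint measures consists of the subsequential weak limits of these measures as $\ep\to0$; see Definition \ref{def:M}.
Here is the theorem in question, \cite[Theorem 1.5]{JMT}.

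\begin{thm}\label{thm:unique}
Let $u_1,u_2$ solve {\rm (E)}. If
\[
\int_{\T^n}u_1\,d\nu\le\int_{\T^n}u_2\,d\nu \quad\text{ for all } \nu\in\cM,
\]
then $u_1\le u_2$ in $\T^n$.
In particular, two solutions that agree on $M=\overline{\bigcup_{\nu\in\cM}{\rm supp}(\nu)}$ agree everywhere.
\end{thm}

We obtain it by letting $\ep\to0$ in the following inequality.

\begin{thm}\label{thm:ineq}
Let $u$ be a solution and $v$ a subsolution of {\rm (E)}.
There is a constant $C$ such that, for all $x_0\in\T^n$ and $0<\ep<1/n$,
\[
v(x_0)-u(x_0)\le\int_{\T^n}(v-u)\,d\nu^\ep_{u,x_0}+C\ep.
\]
\end{thm}

The proof in \cite{JMT} solves a viscous Cauchy problem for each of $u_1,u_2$ and subtracts the two equations.
It must then show that both approximations stay close to their initial data, from both sides and at all times.
This takes bounds on the time derivative and the gradient that are uniform in $\ep$, followed by two doubling of variables arguments \cite[Lemmas 5.3--5.4]{JMT}.

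We solve the Cauchy problem for $u$ only, and compare its solution $w^\ep$ with a mollification of the explicit path
\[
(1-t)u+tv, \qquad 0\le t\le1.
\]
By convexity the path consists of subsolutions, and its velocity is $v-u$.
Pairing with the adjoint solution therefore produces $\int(v-u)\,d\nu^\ep_{u,x_0}$ directly, with no approximate solution in the integrand.
All that remains is to bound the number $w^\ep(x_0,1)$ from above.
The second Cauchy problem, the lower bound and the uniform derivative estimates are not needed.

The choice of this path is the new step; the tools are known.
The nonlinear adjoint method is due to Evans \cite{Ev} (see also \cite{T1}), and the rescaled Cauchy problem comes from \cite{CGMT}.
Lemma \ref{lem:upper} is one half of the vanishing viscosity estimate of Crandall and Lions \cite{CL}.
We prove it as in \cite[Lemma 5.4]{JMT}, except that the slope at the contact point is controlled by $u$ alone.
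Convex combinations and mollifications of subsolutions are classical devices, and mollified subsolutions are integrated against Mather measures in \cite{MT-A,MT-P}.

The argument of \cite{JMT} follows that of Mitake and Tran \cite{MT-P} for Hamiltonians independent of $r$, which Terai \cite{Te} extended to systems.
More recently, Liu and Zhang \cite{LZ} proved comparison principles for (E) under weaker hypotheses, using weak KAM theory and a lemma from \cite{CFZZ}.
Their measures are Mather measures constructed in a different way, so their results are relatives of Theorem \ref{thm:unique} rather than other proofs of it.

\subsection*{Organization of the paper}
Section \ref{sec:structure} contains the definition of $\cM$ and the proofs of both theorems.
Section \ref{sec:further} applies the same computation to the two special cases treated in \cite{JMT}.
The definition of $\cM$ presupposes that the Cauchy problem is solvable for each fixed $\ep$; the appendix recalls why it is.
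No result of \cite{JMT} is used, and its existence theorems for (E) are not discussed.

\section{Uniqueness structure of solutions to (E)}\label{sec:structure}

\subsection{Preliminaries}
We regard functions on $\T^n$ as periodic functions on $\R^n$.
Fix a solution $u$ and a subsolution $v$ of (E).
By (H1) and (H2b), each $g\in\{u,v\}$ is Lipschitz, and hence satisfies $H(y,g(y),Dg(y))\le0$ for a.e.\ $y$ (see \cite[Chapter 1]{Tbook}).
Let $L$ bound the sup norms and the Lipschitz constants of $u$ and $v$, and choose $A$ so that
\begin{equation}\label{eq:A}
|H(x,r,p)-H(y,r,p)|\le A|x-y| \quad\text{ whenever } |r|,|p|\le L.
\end{equation}

Let $\rho\ge0$ be a smooth kernel of integral one supported in the unit ball.
Write $\rho^\del=\del^{-n}\rho(\cdot/\del)$ and $g^\del=\rho^\del*g$.
For $g\in\{u,v\}$,
\begin{equation}\label{eq:moll}
|g^\del-g|\le L\del,\qquad |\Del g^\del|\le \frac{L\|D\rho\|_{L^1}}{\del},\qquad H(x,g^\del,Dg^\del)\le A\del.
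\end{equation}
The first two bounds follow from $|Dg|\le L$.
For the third, \eqref{eq:A} gives $H(x,g(y),Dg(y))\le A\del$ for a.e.\ $y\in B(x,\del)$; average against $\rho^\del(x-y)\,dy$ and use (H5) and Jensen's inequality.
Below, $C$ denotes constants depending only on $n$, $\rho$, $L$ and $A$.

For $0<\ep<1/n$, let $w=w^\ep\in C^{2,1}(\T^n\times[0,1])$ be the solution of
\begin{equation}\label{eq:C}
\ep w_t+H(x,w,Dw)=\ep^4\Del w \quad\text{ in }\T^n\times(0,1],\qquad w(\cdot,0)=u^{\ep^4}.
\end{equation}
We need one estimate for it.

\begin{lem}\label{lem:upper}
We have $w\le u+C\ep$ in $\T^n\times[0,1]$.
\end{lem}

\begin{proof}
Let $K=n+AL+1$. By periodicity, the function
\[
\Phi(x,y,t)=w(x,t)-u(y)-\frac{|x-y|^2}{2\ep^2}-K\ep t
\]
attains its maximum over $\R^n\times\R^n\times[0,1]$ at some point $(x,y,t)$.
It suffices to show that this maximum is at most $L\ep^4+L^2\ep^2/2$, which is an upper bound for $\Phi(\cdot,\cdot,0)$.

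Suppose it is larger. Then $t>0$ and $w(x,t)>u(y)$. Put $p=(x-y)/\ep^2$.
Maximality in $y$ means that $p\in D^-u(y)$, so $|p|\le L$ and $H(y,u(y),p)\ge0$.
Maximality in $(x,t)$ gives $Dw=p$, $\Del w\le n/\ep^2$ and $w_t\ge K\ep$ there.
By \eqref{eq:C}, (H4) and \eqref{eq:A},
\[
0\ge K\ep^2+H(x,u(y),p)-n\ep^2\ge(K-AL-n)\ep^2=\ep^2,
\]
a contradiction.
\end{proof}

\subsection{Adjoint measures}
With $H_r$ and $D_pH$ evaluated at $(x,w,Dw)$, the linearization of \eqref{eq:C} is
\[
\cL[\phi]=\ep\phi_t+H_r\,\phi+D_pH\cdot D\phi-\ep^4\Del\phi.
\]
Given $x_0\in\T^n$, let $\sig=\sig^\ep$ solve the adjoint problem
\[
-\ep\sig_t+H_r\,\sig-{\rm div}(D_pH\,\sig)=\ep^4\Del\sig \quad\text{ in }\T^n\times(0,1),\qquad \sig(\cdot,1)=\del_{x_0}.
\]
That is, $\sig\ge0$ is the fundamental solution of $\ep^{-1}\cL$, and
\begin{equation}\label{eq:dual}
\phi(x_0,1)=\int_{\T^n}\phi(x,s)\sig(x,s)\,dx+\frac1\ep\int_s^1\!\!\int_{\T^n}\cL[\phi]\,\sig\,dxdt
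\end{equation}
for all $\phi\in C^{2,1}(\T^n\times[0,1])$ and $0\le s<1$.
Taking $\phi\equiv1$ and using (H4), we get
\begin{equation}\label{eq:mass}
\int_{\T^n}\sig(x,s)\,dx\le1 \quad\text{ for } 0\le s<1.
\end{equation}
The following is \cite[Definition 1]{JMT}.

\begin{defn}\label{def:M}
Let $\nu^\ep_{u,x_0}$ be the measure on $\T^n$ with density $\int_0^1\sig^\ep(x,t)\,dt$.
A measure belongs to $\cM$ if it is the weak limit of $\nu^{\ep_j}_{u,x_0}$ for some solution $u$ of {\rm (E)}, some $x_0\in\T^n$ and some sequence $\ep_j\to0$.
\end{defn}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
For any smooth $z(x,t)$, (H5) and \eqref{eq:C} give
\begin{equation}\label{eq:convex}
\cL[z-w]\le\ep z_t+H(x,z,Dz)-\ep^4\Del z.
\end{equation}
We choose
\[
z=(1-t)\,u^{\ep^2}+t\,v^{\ep^2}.
\]
By \eqref{eq:moll} and (H5), we have $z_t\le v-u+2L\ep^2$, $H(x,z,Dz)\le A\ep^2$ and $\ep^4|\Del z|\le C\ep^2$. Therefore
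\[
\cL[z-w]\le\ep(v-u)+C\ep^2, \qquad (z-w)(\cdot,0)=u^{\ep^2}-u^{\ep^4}\le 2L\ep^2.
\]
Insert $\phi=z-w$ and $s=0$ in \eqref{eq:dual}. In view of \eqref{eq:mass},
\[
v^{\ep^2}(x_0)-w(x_0,1)\le\int_{\T^n}(v-u)\,d\nu^\ep_{u,x_0}+C\ep.
\]
By \eqref{eq:moll} and Lemma \ref{lem:upper}, the left side is at least $v(x_0)-u(x_0)-C\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Fix $x_0\in\T^n$.
By \eqref{eq:mass}, the measures $\nu^\ep_{u_2,x_0}$ converge weakly to some $\nu\in\cM$ along a sequence $\ep_j\to0$.
Theorem \ref{thm:ineq} with $u=u_2$ and $v=u_1$ yields
\[
u_1(x_0)-u_2(x_0)\le\int_{\T^n}(u_1-u_2)\,d\nu\le0.
\]
If $u_1=u_2$ on $M$, the hypothesis holds in both directions, and so $u_1=u_2$.
\end{proof}

\section{Further properties of adjoint measures}\label{sec:further}

A time-independent choice of $z$ in \eqref{eq:convex} gives a condition on $\cM$ in which no solution of (E) appears.
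When $H$ is independent of $r$, it is a familiar property of projected Mather measures.

\begin{prop}\label{prop:test}
For every $\nu\in\cM$ and $z\in C^\infty(\T^n)$,
\[
\int_{\T^n}H(x,z,Dz)\,d\nu\ge0.
\]
\end{prop}

\begin{proof}
Let $\nu$ be the limit of $\nu^{\ep_j}_{u,x_0}$. By \eqref{eq:dual} and \eqref{eq:convex},
\begin{multline*}
\int_{\T^n}\big(H(x,z,Dz)-\ep^4\Del z\big)\,d\nu^\ep_{u,x_0}\\
\ge\ep\Big(z(x_0)-w(x_0,1)-\int_{\T^n}(z-u^{\ep^4})\,\sig(x,0)\,dx\Big).
\end{multline*}
By Lemma \ref{lem:upper} and \eqref{eq:mass}, the bracket on the right is bounded below independently of $\ep$. Let $\ep=\ep_j\to0$.
\end{proof}

This contains \cite[Propositions 5.7--5.8]{JMT}, as we now check.

\subsection{The strictly monotone case}
Suppose that $H_r>0$ everywhere, and let $u$ be a solution.
Let $\al>0$ be the minimum of $H_r$ over $x\in\T^n$, $|r|\le L+1$ and $|p|\le L$.
For $z=u^\del-1$ and small $\del$, \eqref{eq:moll} gives $H(x,z,Dz)\le A\del-\al<0$.
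Hence $\cM=\{0\}$ by Proposition \ref{prop:test}.

\subsection{The prototype case}
Suppose that $H=|p|^m-V(x)+f(r)$, with $\min V=0$ and $f(0)=0$.
Proposition \ref{prop:test} with $z\equiv0$ reads $\int_{\T^n}V\,d\nu\le0$.
Hence every $\nu\in\cM$ is supported in $\{V=0\}$.

\appendix

\section{The objects in Definition \ref{def:M}}

The existence of $w^\ep$ and $\sig^\ep$ is part of the statement of Theorem \ref{thm:unique}, and it is taken for granted in \cite{JMT}.
We include the routine verification, which is the only place where the growth condition in (H3) enters.
Here $\ep\in(0,1/n)$ is fixed and all bounds may depend on it.

We use two textbook facts.
First, a semilinear heat equation on $\T^n$ with a $C^2$ nonlinearity in $(x,w,Dw)$ and smooth initial data has a unique classical solution on a maximal interval $[0,T)$, and if $T<\infty$ its $C^1$ norm is unbounded \cite[Chapter 7]{Lu}.
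By Schauder estimates, $w$ is of class $C^{2+\gamma,1+\gamma/2}$, $0<\gamma<1$, up to $t=0$, and $w_t$ and $Dw$ are of class $C^{2,1}$ for $t>0$.
Second, a linear uniformly parabolic operator with bounded H\"older coefficients has a nonnegative fundamental solution, for which \eqref{eq:dual} holds \cite[Chapters 1--2]{Fr}.

It remains to exclude $T<\infty$, which is done by the usual Bernstein computation (compare \cite[Lemma 5.3]{JMT}).
Since $\cL[w_t]=0$ and $H_r\ge0$, the maximum principle gives $|w_t|\le B:=\max|w_t(\cdot,0)|$, so $w$ is bounded on bounded time intervals.
Let $T'<T$, and suppose that $|Dw|^2$ attains its maximum over $\T^n\times[0,T']$ at a positive time.
Differentiating \eqref{eq:C} in $x$, multiplying by $Dw$, and using (H4) and $n\ep^4\le1$, we find at that point
\[
-D_xH\cdot Dw\ge\ep^4|D^2w|^2\ge(\ep^4\Del w)^2=(\ep w_t+H)^2\ge\tfrac12H^2-\ep^2B^2.
\]
By (H3), $|Dw|$ is bounded independently of $T'$. Thus $T=\infty$.

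\end{document}
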